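\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\nn}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\orb}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
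\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\scal}{scal}

\begin{document}
\title[Almost homogeneous RCD spaces]{Classification of limits and sharp rigidity for almost homogeneous RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a metric measure space to be a limit of almost homogeneous $\RCD(K,N)$ spaces, without assuming that the groups preserve the measures. An $n$-dimensional limit is a nilpotent Lie group with $\Ric\ge(1+\frac12\sqrt{N-n})K$. The bound $\Ric\ge K$ holds if $n\le4$, and can fail whenever $N>n\ge5$ and $K<0$. Some connected nilpotent Lie groups never occur as limits.

We also remove the extra hypotheses from Qian's topological rigidity theorems for RCD spaces and orbifolds. Finally, for $K<0$ we find all pairs $(n,N)$ for which a group of rank $n$ forces the space to be homeomorphic to $\R^n$. This disproves a conjecture of Zamora and Zhu in every dimension $n\ge3$.
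\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Gromov \cite{Gr} and Ruh \cite{Ruh}, a closed manifold with bounded sectional curvature and sufficiently small diameter is an infranilmanifold. Under a lower Ricci bound alone, the fundamental group is still virtually nilpotent, with rank (Hirsch length) at most the dimension \cite{KW}. Maximal rank again forces an infranilmanifold \cite{NZ,HKRX}. Zamora--Zhu \cite{ZZ} and Wang \cite{W1} extended this rigidity to $\RCD(K,N)$ spaces.

These results concern a group acting almost transitively on the universal cover. In general, a proper geodesic space $X$ is called \emph{$(\eps,G)$-homogeneous} when $G$ is a discrete isometry group of $X$ and $\diam(X/G)\le\eps$. A sequence of such spaces with $\eps_i\to0$ is \emph{almost homogeneous}. The actions need not be free or measure preserving. Building on Zamora \cite{Z} and Breuillard--Green--Tao \cite{BGT}, Qian proved the following.

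\begin{theorem}[{\cite[Theorem 1.4]{Q}}]\label{qian}
Let $(X,d,\mm,p)$ be a pointed measured Gromov--Hausdorff (pmGH) limit of almost homogeneous $\RCD(K,N)$ spaces, not a point. Then $(X,d)$ is a nilpotent Lie group of dimension $n\le N$ with a left invariant Riemannian metric. If the groups preserve the measures, then $\mm=c\HH^n$ and $\Ric\ge K$. If the approximating spaces are compact, then also $\Ric\ge K$.
\end{theorem}

This leaves open whether $\Ric\ge K$ always holds, and which groups and measures occur. We answer both questions.

For a smooth function $\phi$ on a Riemannian $n$-manifold and $N>n$, the Bakry--\'Emery tensor of $e^\phi\vol$ is
\[
\Ric^\phi_N=\Ric-\nabla^2\phi-\frac{d\phi\otimes d\phi}{N-n}.
\]
For $N=n$, the condition $\Ric_N^\phi\ge K$ means that $\phi$ is constant and $\Ric\ge K$.

Let $\nn$ be a connected nilpotent Lie group with Lie algebra $\fn$. Its maximal compact subgroup is a central torus, whose Lie algebra we denote by $\ft$. A \emph{character} is a continuous homomorphism $\chi:\nn\to\R$.

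\begin{definition}\label{def}
Identify $\fn$ linearly with $\R^n$ so that $\ft=\R^k\times0$. The pair $(\nn,\chi)$ is \emph{rationally approximable} if there are nilpotent Lie brackets $\mu_i\to[\cdot,\cdot]$ on $\R^n$ with rational structure constants, and linear forms $\alpha_i\to d\chi$, such that $\ft$ is central for $\mu_i$ and $\alpha_i$ vanishes on $\ft$ and on the image of $\mu_i$.
\end{definition}

The identification does not matter, because rational matrices are dense in the stabilizer of $\R^k\times0$. Our main result is the following classification.

\begin{theorem}\label{main}
Let $K\in\R$, $N\in(1,\infty)$, and let $(X,d,\mm,p)$ be a pointed $\RCD(K,N)$ space that is not a point. The following are equivalent:
\begin{enumerate}
\item $(X,d,\mm,p)$ is a pmGH limit of almost homogeneous $\RCD(K,N)$ spaces;
\item $(X,d)$ is isometric to a connected nilpotent Lie group $\nn$ of dimension $n\le N$ with a left invariant Riemannian metric, and $\nn$ has a character $\chi$ such that $\Ric_N^\chi\ge K$ and $(\nn,\chi)$ is rationally approximable.
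\end{enumerate}
When they hold, the approximating spaces can be chosen to be $n$-dimensional nilpotent Lie groups with left invariant metrics and smooth measures.
\end{theorem}

The tensor $\Ric_N^\chi$ is left invariant, so (2) is a condition on finite-dimensional algebraic data. It leads to the following curvature bounds.

\begin{theorem}\label{ricci}
Let $(X,d,\mm)$ be an $n$-dimensional limit as in Theorem \ref{main}.
\begin{enumerate}
\item We have $\mm=e^\phi\HH^n$ with $\phi$ Lipschitz. Moreover $K\le0$, $\scal\ge nK$, and
\[
\Ric\ge\Big(1+\tfrac12\sqrt{N-n}\Big)K .
\]
\item If $n\le4$, or if the group has step at most two, then $\Ric\ge K$. Conversely, every such group with $n\le N$ and $\Ric\ge K$ occurs.
\item There is an absolute constant $c>0$ such that, for all $K<0$ and $N>n\ge5$, some $n$-dimensional limit has a unit vector $v$ with
\[
\Ric(v,v)\le\big(1+c\min\{1,\sqrt{N-n}\}\big)K<K .
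\]
\end{enumerate}
\end{theorem}

Thus the bound $\Ric\ge K$ of Theorem \ref{qian} does not hold unconditionally, and the order $\sqrt{N-n}$ of the loss is optimal as $N\downarrow n$. The arithmetic condition in Theorem \ref{main} cannot be dropped either.

\begin{theorem}\label{irrational}
There is a connected three-step nilpotent Lie group which, whatever left invariant Riemannian metric it carries, is not a limit of almost homogeneous $\RCD(K,N)$ spaces for any $K$ and $N$.
\end{theorem}

This group has a nontrivial central torus. We do not know whether a simply connected example exists.

We turn to topological rigidity. An \emph{infranil orbifold} is a quotient $\nn/\Gamma$, where $\nn$ is simply connected and nilpotent, and $\Gamma$ is a cocompact discrete subgroup of $\nn\rtimes C$ for a compact group $C$ of automorphisms.

\begin{theorem}\label{rigid}
For $K\in\R$ and $N\ge1$ there are $\eps,v>0$ such that, for an $(\eps,G)$-homogeneous $\RCD(K,N)$ space $X$, the following are equivalent:
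\begin{enumerate}
\item $X$ is homeomorphic to $\R^N$;
\item $\rank G=N$;
\item $\pi_1(X)$ is finite and $\HH^N(B_1(x))\ge v$ for some $x$;
\item $X/G$ is bi-H\"older homeomorphic to an $N$-dimensional infranil orbifold $\nn/\Gamma$ with $\Gamma\cong G$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{orbifold}
For each $n$ there are $\eps,v>0$ with the following property. Let $\orb$ be a closed Riemannian $n$-orbifold with $\Ric\ge-(n-1)$ and $\diam\orb\le\eps$, and let $\tilde\orb$ be its universal orbifold cover. The following are equivalent:
\begin{enumerate}
\item the underlying space of $\tilde\orb$ is homeomorphic to $\R^n$;
\item $\rank\pi_1^{orb}(\orb)=n$;
\item $\vol B_1(\tilde x)\ge v$ for some $\tilde x\in\tilde\orb$;
\item $\orb$ is diffeomorphic to an infranil orbifold.
\end{enumerate}
\end{theorem}

In both theorems the equivalence of (1)--(3) is due to Qian \cite[Theorems 1.8 and 1.9]{Q}. The equivalence with (4) is proved there when the group has no nontrivial finite normal subgroup and, in Theorem \ref{orbifold}, when $\tilde\orb$ is also a manifold. Our contribution is to show that these hypotheses are automatic. For orbifolds this was expected in \cite[Section 4]{Q}.

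It remains to ask whether the rank must equal $N$ exactly. Zamora and Zhu \cite[Section 2.1]{ZZ} observed that Zhou's examples \cite{Zh} rule out rigidity for rank $n\ge3$ and $N=n+2$. They conjectured that, for some $\eps(K,n)>0$, an $\RCD(K,n+\eps)$ space of diameter at most $\eps$ whose fundamental group has rank $n$ is homeomorphic to an infranilmanifold. This is false for $n\ge3$.

\begin{theorem}\label{sharp}
Let $K<0$, let $n\ge1$ be an integer, and let $N\ge n$ be real.
\begin{enumerate}
\item If $N>n\ge3$, then for every $\eps>0$ there is a compact smooth weighted $n$-manifold $Y$ which is $\RCD(K,N)$, has $\diam Y\le\eps$ and $\pi_1(Y)=\Z^n$, and is not aspherical. It is closed if $n\ge4$ and has totally geodesic boundary if $n=3$.
\item There is $\eps>0$ such that every $(\eps,G)$-homogeneous $\RCD(K,N)$ space with $\rank G=n$ is homeomorphic to $\R^n$ if and only if either $N=n$, or $n\le2$ and $N<n+1$.
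\end{enumerate}
\end{theorem}

The positive statement for $n=2<N<3$ uses the recent theorem of Bru\`e--Deng \cite{BD}.

Section \ref{s2} collects the results we quote. Section \ref{s3} proves Theorems \ref{main} and \ref{ricci}, and Section \ref{s4} proves Theorem \ref{irrational}. Section \ref{s5} treats topological rigidity and its sharpness.

\section{Preliminaries}\label{s2}

Reference measures have full support. We use freely the Bishop--Gromov inequality and the pmGH compactness of normalized $\RCD(K,N)$ spaces.

\subsection{Measures on Riemannian manifolds}\label{s21}
Let $M$ be a complete Riemannian $n$-manifold. Han \cite{Han} proved that if $(M,d,\mm)$ is $\mathrm{CD}(K,\infty)$, then $\mm=e^\phi\vol$ with $\phi$ locally Lipschitz. In particular this holds for $\RCD(K,N)$ measures.

For continuous $\phi$, the space $(M,d,e^\phi\vol)$ is $\RCD(K,N)$ exactly when the following holds (\cite[Proposition 4.2]{St}, \cite[Theorem 30.32]{V}). Let $\Pi$ be the optimal dynamical plan between any two compactly supported absolutely continuous probability measures, and let $\rho_t\vol$ be the interpolation. Then, for each $t$ and $\Pi$-almost every geodesic $\gamma$,
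\begin{equation}\label{cd}
\Big(\frac{e^{\phi}}{\rho_t}(\gamma_t)\Big)^{\frac1N}\ge
\tau^{(1-t)}_{K,N}(|\dot\gamma|)\Big(\frac{e^{\phi}}{\rho_0}(\gamma_0)\Big)^{\frac1N}+
\tau^{(t)}_{K,N}(|\dot\gamma|)\Big(\frac{e^{\phi}}{\rho_1}(\gamma_1)\Big)^{\frac1N},
\end{equation}
where $\tau$ denotes the usual distortion coefficients.

For smooth $\phi$ this is equivalent to $n\le N$ and $\Ric_N^\phi\ge K$ \cite{St,V}. The same criterion applies to compact manifolds with totally geodesic boundary, where minimizing curves between interior points stay in the interior; see also \cite[Section 2]{Han}.

\subsection{Nilpotent Lie groups}\label{s22}
For a left invariant metric on $\nn$ and an orthonormal basis $(e_a)$ of $\fn$,
\begin{equation}\label{ric}
\Ric(v,v)=-\tfrac12\|\ad_v\|^2+\tfrac12\sum_{a<b}\langle[e_a,e_b],v\rangle^2,
\qquad \scal=-\tfrac12\sum_{a<b}|[e_a,e_b]|^2 .
\end{equation}
Here $\|\cdot\|$ is the Hilbert--Schmidt norm. The gradients of characters are the left invariant fields $A\perp[\fn,\fn]+\ft$. For $A=\nabla\chi$ we have $\nabla^2\chi(v,v)=\langle[v,A],v\rangle$, so
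\begin{equation}\label{be}
\Ric_N^\chi(v,v)=\Ric(v,v)+\langle[A,v],v\rangle-\frac{\langle A,v\rangle^2}{N-n}.
\end{equation}

Suppose a simply connected nilpotent group has a rational Lie algebra. Then any finite set of rational points generates a discrete subgroup \cite[Chapter II]{Ra}. If $(v_a)$ is a rational Mal'cev basis and the subgroup contains every $\exp(v_a/j)$, then each coset has a representative $\exp(t_1v_1)\cdots\exp(t_nv_n)$ with $|t_a|\le1/j$. So there are lattices that contain any prescribed finite set of rational points and have quotients of arbitrarily small diameter.

Connected nilpotent Lie groups that are isometric for some left invariant Riemannian metrics are isomorphic \cite{KLD}.

\subsection{Almost transitive discrete groups}
For small $\eps(K,N)$, the group $G$ of an $(\eps,G)$-homogeneous $\RCD(K,N)$ space is finitely generated and virtually nilpotent, with $\rank G\le N$ \cite[Lemma 4.3]{Q}.

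We also need Zamora's finer description \cite[Theorem 2.53 and Sections 7--8]{Z}, which rests on \cite{BGT}. For the formulation below see also \cite[Lemmas 3.23--3.30]{ZZ} and \cite[Section 2.2]{W2}. The convergence in (2) is \cite[Proposition 8.2]{Z}.

\begin{theorem}[\cite{Z,ZZ}]\label{structure}
Let $(X_i,p_i)$ be $(\eps_i,G_i)$-homogeneous, with $\eps_i\to0$, and converge to a Riemannian $n$-manifold $(X,p)$. After passing to a subsequence, there exist the following.
\begin{enumerate}
\item Finite index subgroups $G_i'\le G_i$ converging equivariantly to a connected nilpotent Lie group that acts simply transitively on $X$. We identify this group with $X$, and its identity $e$ with $p$.
\item Nilpotent groups $L_i=(\R^n,Q_i)$, written in Mal'cev coordinates of the second kind, whose polynomial laws have bounded degree and converge coefficientwise to the law of a group $L=(\R^n,Q)$. For some integers $D_{ij}\to\infty$, the set $\Gamma_i=\prod_{j=1}^nD_{ij}^{-1}\Z$ is a lattice in $L_i$.
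\item Finite normal subgroups $W_i\trianglelefteq G_i'$, whose displacement tends to zero uniformly on bounded sets, and epimorphisms $\Phi_i:\Gamma_i\to G_i'/W_i$ that are injective on a fixed neighborhood of $0$.
\end{enumerate}
Moreover, for every $r>0$ there is $\delta>0$ such that the following holds for large $i$. Elements of $\Phi_i(\Gamma_i\cap[-\delta,\delta]^n)$ move $[p_i]\in X_i/W_i$ by at most $r$. Every element moving $[p_i]$ by at most $\delta$ lies in $\Phi_i(\Gamma_i\cap[-r,r]^n)$.
\end{theorem}

\section{Limits of almost homogeneous RCD spaces}\label{s3}

Let $X$ be a connected nilpotent Lie group of dimension $n\le N$ with a left invariant metric. Put $q=N-n$ and
\[
\FF=\{\phi\in C(X):\ \phi(e)=0,\ (X,d,e^\phi\vol)\text{ is }\RCD(K,N)\},
\]
with the topology of locally uniform convergence. The idea of averaging logarithms of densities comes from Santos-Rodr\'iguez \cite{SR}, who used it for compact groups.

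\begin{lemma}\label{weights}
The set $\FF$ is convex and compact, and its smooth elements are dense. Its elements are $C_0$-Lipschitz for a common constant $C_0$.
\end{lemma}

\begin{proof}
In \eqref{cd}, neither $\Pi$ nor $\rho_t$ depends on $\phi$. The logarithm of the left side is affine in $\phi$, and that of the right side is convex. Hence $\FF$ is convex and closed. It is also invariant under $\phi\mapsto\phi(g\,\cdot)-\phi(g)$. So, for a smooth compactly supported probability density $\beta$, it contains the smooth function
\[
x\mapsto\int_X(\phi(gx)-\phi(g))\beta(g)\,dg .
\]
These functions tend to $\phi$ as $\beta$ concentrates at $e$.

If $q=0$, it follows that $\FF\subset\{0\}$. Otherwise choose $C>0$ with $\Ric\le K+C$. For smooth $\phi\in\FF$ and a unit speed geodesic $\gamma:\R\to X$, the function $y=(\phi\circ\gamma)'$ satisfies $y'\le C-y^2/q$. If $y^2>qC$ somewhere, then $y$ blows up in finite forward or backward time. Thus $|\nabla\phi|\le C_0:=\sqrt{qC}$. Density and the Arzel\`a--Ascoli theorem finish the proof.
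\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(1)\Rightarrow(2)$]
By Theorem \ref{qian}, we may apply Theorem \ref{structure}. Limits in $i$ are taken along a fixed nonprincipal ultrafilter.

\emph{Step 1: central periods.} A related use of central periods appears in \cite{W2}. For $x\in L$, choose $x_i\in\Gamma_i$ tending to $x$, and set $\pi(x)=\lim\Phi_i(x_i)\in X$. The element $x_i$ is a product of boundedly many lattice points near $0$, so the limit exists. The last part of Theorem \ref{structure} shows that $\pi$ is independent of the choices and is a continuous homomorphism.

If $\pi(x)=e$, then $\Phi_i(x_i)=\Phi_i(y_i)$ for some $y_i\to0$. For $x$ near $0$ this forces $x_i=y_i$, and so $x=0$. Thus $\pi$ has discrete kernel. Since the dimensions agree, $\pi$ is the universal covering of $X$.

Let $\lambda^1,\dots,\lambda^k$ be a basis of the free abelian group $\ker\pi$. Their logarithms form a basis of $\ft$. By the previous paragraph, there are elements $\lambda_i^a\in\ker\Phi_i$, of the form $x_iy_i^{-1}$, that tend to $\lambda^a$. The generators $u_{ij}=e_j/D_{ij}$ of $\Gamma_i$ tend to $0$. The commutators $[\lambda_i^a,u_{ij}]$ therefore tend to $0$ and lie in $\ker\Phi_i$, so they are trivial. Hence $\lambda_i^a$ is central in $\Gamma_i$, and by Zariski density it is central in $L_i$.

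\emph{Step 2: characters of the discrete groups.} The group $G_i'$ is finite-by-nilpotent, so it has a right invariant mean $M_i$. For $r>0$ put
\[
F_{i,r}(g)=\log\mm_i(B_r(gp_i)),\qquad
\chi_i(h)=M_i\big(g\mapsto F_{i,r}(gh)-F_{i,r}(g)\big).
\]
By Bishop--Gromov, the function being averaged is bounded, and so is $F_{i,r}-F_{i,r'}$. Right invariance then shows that $\chi_i$ is a homomorphism and does not depend on $r$.

Take finitely many sequences $h_i^a\in G_i'$ with $h_i^a\to z^a\in X$. We claim that
\begin{equation}\label{claim}
\lim_i\,(\chi_i(h_i^a))_a\in\mathcal C:=\{(\phi(z^a))_a:\phi\in\FF\}.
\end{equation}
Let $g_i\in G_i'$ be arbitrary. After normalization, the measures $(g_i^{-1})_\#\mm_i$ on $(X_i,p_i)$ converge to an $\RCD(K,N)$ measure on $X$. By Section \ref{s21}, it is a multiple of $e^\phi\vol$ for some $\phi\in\FF$. Hence
\[
\lim_i\big(F_{i,r}(g_ih_i^a)-F_{i,r}(g_i)\big)
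=\log\frac{\int_{B_r(z^a)}e^\phi}{\int_{B_r(e)}e^\phi}.
\]
The two balls have equal volume, so the right side differs from $\phi(z^a)$ by at most $2C_0r$. As the $g_i$ were arbitrary, the vectors $(F_{i,r}(gh_i^a)-F_{i,r}(g))_a$ lie within $2C_0r+o(1)$ of $\mathcal C$ in the maximum norm, uniformly in $g$. The set $\mathcal C$ is compact and convex, so the same holds for their mean. Letting $r\to0$ proves \eqref{claim}.

\emph{Step 3: passage to the limit.} The homomorphism $\chi_i$ kills the finite group $W_i$. Thus $\ell_i=\chi_i\circ\Phi_i$ is defined on $\Gamma_i$, and it kills every $\lambda_i^a$. Since $\ell_i(u_{i1}^{m_1}\cdots u_{in}^{m_n})=\sum m_j\ell_i(u_{ij})$, it extends to a linear function on $\R^n$. By Zariski density this extension is a character of $L_i$.

Apply \eqref{claim} to lifts of the elements $\Phi_i(e_j)$. It shows that $\ell_i$ converges to a linear function $\ell$, which is a character of $L$. By \eqref{claim} again, on each finite subset of $L$ the function $\ell$ agrees with $\phi\circ\pi$ for some $\phi\in\FF$. Compactness of $\FF$ gives $\chi\in\FF$ with $\ell=\chi\circ\pi$. Then $\chi$ is a character of $X$. In particular it is smooth, so $\Ric_N^\chi\ge K$.

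Finally, the laws $Q_i$ have rational coefficients. So the Lie brackets of the $L_i$ are rational, and they converge to that of $X$. The vectors $\log\lambda_i^a$ are rational, central and killed by $d\ell_i$, and they converge to a basis of $\ft$. Complete them to bases using a fixed set of coordinate vectors. In these bases, the brackets and the forms $d\ell_i$ satisfy Definition \ref{def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(2)\Rightarrow(1)$]
Take $p=e$. Since $\ad_A$ is nilpotent, the trace of \eqref{be} gives
\begin{equation}\label{trace}
nK\le\scal\le0 .
\end{equation}
If $K=0$, then $X$ is abelian. In that case $X$ itself is $(\eps,G)$-homogeneous for every $\eps$ and a suitable $G$. We can then approximate $\mm$ by Lemma \ref{weights}.

Assume $K<0$. By a diagonal argument and Lemma \ref{weights}, we may suppose $\mm=e^\phi\vol$ with $\phi\in\FF$ smooth. A lower bound $K-o(1)$ for the approximating spaces is enough, since rescaling by factors tending to $1$ restores $K$. If $q=0$, then $\phi=\chi=0$, and we take $\alpha_i=0$ below.

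We first make the density equal to $e^\chi$ near infinity. With $\beta$ as in Lemma \ref{weights}, let
\[
\rho(x)=1+\int_X d(e,xg)\beta(g)\,dg .
\]
This function is comparable to $1+d(e,x)$. Its first and second left invariant derivatives are bounded: move the derivatives onto $\beta$ and use $|d(e,xg)-d(e,x)|\le d(e,g)$.

Fix a smooth $\xi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set
\[
\eta=\xi(\log\rho/\log R),\qquad \phi_R=\chi+\eta(\phi-\chi).
\]
Then $|\nabla\eta|+|\nabla^2\eta|\le C/(\rho\log R)$. Also $|\phi-\chi|\le C\rho$ and $|\nabla(\phi-\chi)|\le C$. Thus $d\phi_R$ and $\nabla^2\phi_R$ differ by $O(1/\log R)$ from $\eta\,d\phi+(1-\eta)d\chi$ and $\eta\nabla^2\phi+(1-\eta)\nabla^2\chi$. By convexity of the square,
\[
\Ric_N^{\phi_R}\ge K-C'/\log R .
\]

Choose the identification in Definition \ref{def} so that $\exp^{-1}(e)=\Z^k\times0$. By the Baker--Campbell--Hausdorff formula, each $\mu_i$ defines a group $X_i$ on the manifold $(\R^k/\Z^k)\times\R^{n-k}$ underlying $X$. The form $\alpha_i$ defines a character $\chi_i$ of $X_i$. Give $X_i$ the left invariant metric that agrees with that of $X$ at $e$, and the weight
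\[
\phi_{R,i}=\chi_i+\eta(\phi-\chi).
\]
For fixed $R$, these complete metrics and these weights converge smoothly on compact sets. Outside the compact support of $\eta$, the Bakry--\'Emery tensor is the left invariant tensor $\Ric_N^{\chi_i}$, whose value at $e$ tends to that of $\Ric_N^\chi$. Hence, for large $i$,
\[
\Ric_N^{\phi_{R,i}}\ge K-2C'/\log R\quad\text{on all of }X_i .
\]

By Section \ref{s22}, the universal cover of $X_i$ has arbitrarily dense lattices containing $\Z^k\times0$. So $X_i$ is $(\eps,G)$-homogeneous for every $\eps$ and a suitable $G$. Let $i\to\infty$ and then $R\to\infty$. A diagonal sequence proves (1) and the last assertion of the theorem.
\end{proof}

\begin{remark}
Take $\phi=\chi=0$ in this construction and combine it with Theorem \ref{qian}. The limits under measure preserving actions are then exactly the spaces $(\nn,c\vol)$ with $n\le N$, $\Ric\ge K$ and $(\nn,0)$ rationally approximable.
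\end{remark}

\begin{proof}[Proof of Theorem \ref{ricci}]
Let $A=\nabla\chi$, with $\chi$ given by Theorem \ref{main}.

(1) By Lemma \ref{weights} and \eqref{trace}, only the Ricci bound for $q>0$ remains. Put $v=A$ in \eqref{be}. Since $A\perp[\fn,\fn]$, formula \eqref{ric} gives
\[
\tfrac12\|\ad_A\|^2\le|K||A|^2-|A|^4/q\le qK^2/4 .
\]
We have $\operatorname{tr}(\ad_A^2)=0$, so the symmetric part of $\ad_A$ has squared norm $\frac12\|\ad_A\|^2$. Hence $|\langle[A,v],v\rangle|\le\frac12\sqrt q\,|K|$ for unit $v$. Now apply \eqref{be}.

(2) For $v\perp[\fn,\fn]$, formulas \eqref{ric} and \eqref{be} give $\|\ad_v\|^2\le2|K||v|^2$. By \eqref{ric}, it suffices to extend this inequality to all $v$. In step at most two this is immediate, because $[\fn,\fn]$ is central.

The only other algebra of dimension at most four is the four-dimensional filiform algebra. It has an abelian ideal of codimension one, containing $[\fn,\fn]$. Let $\nu$ be a unit normal to this ideal and write $v=a\nu+w$ with $w\perp\nu$. Then
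\[
\|\ad_v\|^2=|[\nu,w]|^2+a^2\|\ad_\nu\|^2\le|v|^2\|\ad_\nu\|^2\le2|K||v|^2 .
\]

For the converse we check that $(\nn,0)$ is rationally approximable. In step at most two, let $\mathfrak c=[\fn,\fn]+\ft$ and approximate the bracket $\Lambda^2(\fn/\mathfrak c)\to\mathfrak c$ by rational maps. The filiform algebra is itself rational, and $\ft$ is either zero or its one-dimensional center.

(3) Take the simply connected group with orthonormal basis $e_1,\dots,e_n$ and nonzero brackets
\[
[e_1,e_2]=e_3+e_4,\qquad[e_1,e_3]=e_4,\qquad[e_2,e_3]=e_5 .
\]
It is rational, so it is rationally approximable with any character. For $v=\sum x_ae_a$,
\begin{align*}
2\Ric(v,v)&=-3x_1^2-3x_2^2-2x_2x_3-x_3^2+2x_3x_4+2x_4^2+x_5^2,\\
S(v,v):=\langle[e_1,v],v\rangle&=x_2x_3+x_2x_4+x_3x_4 .
\end{align*}
The vector $e_2$ is not an eigenvector of $2\Ric$, so the least eigenvalue $\mu$ satisfies $\mu<-3$. Its eigenspace is spanned by $v=e_2+x_3e_3+x_4e_4$, where $x_3=-(\mu+3)>0$ and $x_4=x_3/(\mu-2)$. For this vector,
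\[
S(v,v)=\frac{4x_3}{2-\mu}>0 .
\]

Put $\lambda=\mu/2$. By perturbation of a simple eigenvalue, there are $c_1,t_0>0$, independent of $n$, such that $\Ric+tS\ge\lambda+c_1t$ for $0\le t\le t_0$. Decrease $t_0$ so that $-\frac32-t_0^2\ge\lambda+c_1t_0$.

Let $A=te_1$ with $t=t_0\min\{1,\sqrt q\}$. The form \eqref{be} splits along $\R e_1\oplus e_1^\perp$, and its value on $e_1$ is $-\frac32-t^2/q$. Thus $\Ric_N^\chi\ge K:=\lambda+c_1t$, and Theorem \ref{main} applies to $e^\chi\vol$. The least Ricci eigenvalue is $\lambda\le(1+c_1t/|\lambda|)K$. Rescaling gives every negative value of $K$.
\end{proof}

\section{A nilpotent Lie group that is not a limit}\label{s4}

We encode a rigid irrational configuration of points and lines in a Lie algebra. Such configurations go back to von Staudt. Their use in deformation problems is familiar from Vakil's work \cite{Va}, and our infinitesimal rigidity argument follows the pattern of Nijenhuis--Richardson \cite{NR}.

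\subsection{The configuration}
Let $U=\R^3$, and use affine coordinates $(x,y)=[x:y:1]$ on its projective plane. Consider the three points and three lines
\[
P_1=(\sqrt2,1),\quad P_2=(\sqrt2,\sqrt2),\quad P_3=(2,\sqrt2);\qquad
x=\sqrt2,\quad y=\sqrt2,\quad x=\sqrt2\,y .
\]
Add the lines $y=1$, $y=x$, $x=2$, the points $(0,1)$ and $(1,1)$, and the vertices and sides of the coordinate triangle.

Every rational point or line is obtained from the five points $[e_1]$, $[e_2]$, $[e_3]$, $[e_1+e_2]$, $[e_1+e_3]$ by finitely many joins and intersections. Add these five points, and such a construction for each rational object above. Finally add all pairwise intersections of the lines, and the zero subspace. The result is a finite family $\PP$ of subspaces of $U$.

\begin{lemma}\label{config}
Let $V\supset U$ be a real vector space. Suppose linear maps $a_P:P\to V/P$, for $P\in\PP$, satisfy $a_P(u)\equiv a_Q(u)\bmod Q$ whenever $u\in P\subset Q$. Then they are all induced by one linear map $T:U\to V$.
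\end{lemma}

\begin{proof}
Call $P$ fixed if $a_P=0$. A line through two fixed points is fixed, and so is the intersection of two fixed lines. By subtracting a suitable $T$, we fix the three coordinate points and hence the coordinate lines. Subtracting a diagonal $T$ then fixes $[e_1+e_2]$ and $[e_1+e_3]$. All the rational objects listed above are now fixed.

The points $P_1,P_2,P_3$ lie on the fixed lines $y=1$, $y=x$, $x=2$. Their maps $a_P$ are therefore given by affine velocities $(a,0)$, $(b,b)$, $(0,c)$. Each of the three irrational lines contains two of these points and a fixed coordinate point. Linearity of $a_Q$ on these lines gives $a=b$, $b=c$ and $c=-a$, respectively. So $a=b=c=0$, and every member of $\PP$ is fixed.
\end{proof}

\subsection{The Lie algebra}
List the members of $\PP$ with repetitions as $U_1,\dots,U_m$. List the zero subspace and each line four times. List each point $P$ more than four times, in such a way that the numbers $\#\{j:P\subset U_j\}$ are distinct for distinct points. Put
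\[
V=U\oplus\langle\gamma_1,\dots,\gamma_m\rangle,\qquad
W=\bigoplus_jU_j\wedge\gamma_j\subset\Lambda^2V .
\]
We describe a Lie bracket by its Chevalley--Eilenberg differential, and often omit wedge signs. Define a two-step algebra $\fq$ by $\fq^*=V\oplus W'$, where $dV=0$ and $d:W'\to W$ is an isomorphism. Identifying $W'$ with $W$, the closed two-forms are
\[
Z^2=\Lambda^2V\oplus\Sigma,\qquad \Sigma=\ker(V\otimes W\to\Lambda^3V).
\]
The exact three-forms are the direct sum of $V\wedge W\subset\Lambda^3V$ and the skew tensors in $W\otimes W\subset\Lambda^2V\otimes W$.

\begin{lemma}\label{noQ}
The algebra $\fq$ has no rational form.
\end{lemma}

\begin{proof}
For $0\ne v\in V_\C$, let $\nu(v)=\dim\{w:v\wedge w\in W_\C\}-1$. If $v\in U_\C$, then $\nu(v)=\#\{j:v\in(U_j)_\C\}$. If $v\notin U_\C$, then every such $w$ lies in $U_\C+\C v$, so $\nu(v)\le3$. Thus each point of $\PP$ is the only point of $\mathbb P(V_\C)$ with its value of $\nu$.

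A rational form of $\fq$ would give a semilinear action of $\operatorname{Aut}(\C)$ on $V_\C$ preserving $W_\C$. This action preserves $\nu$, so it fixes each point of $\PP$. Their cross ratios would then be rational. But $(0,1)$, $(1,1)$, $P_1$ and $[e_1]$ are collinear with an irrational cross ratio.
\end{proof}

A linear map $\delta:\fq^*\to\Lambda^2\fq^*$ extends to an odd derivation of $\Lambda\fq^*$. Call it \emph{trivial} if $\delta=dT-Td$ for some $T\in\operatorname{End}(\fq^*)$, extended as an even derivation. The trivial maps form the tangent space to the $GL(\fq)$-orbit of $d$.

\begin{lemma}\label{infrigid}
If $d\delta+\delta d=0$ and $\delta(Z^2)$ consists of exact forms, then $\delta$ is trivial.
\end{lemma}

\begin{proof}
Trivial maps satisfy both hypotheses, so we may subtract them freely.

\emph{Step 1: we may assume $\delta V=0$.} For $\theta,\theta'\in V$, the forms $\delta\theta$ and $\delta\theta'$ are closed, and
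\begin{equation}\label{h3}
[\delta\theta]\,\theta'=\theta\,[\delta\theta']\quad\text{in }H^3(\fq).
\end{equation}
Let $z_1,\dots,z_4$ be the $\gamma_j$ with $U_j=0$. They split off an abelian factor, so $H^*(\fq)=H^*(\fq_0)\otimes\Lambda(z_1,\dots,z_4)$ for some $\fq_0$. A class of degree less than four that is killed by every $z_b$ is therefore zero.

By \eqref{h3}, the class $[\delta z_a]z_a$ is killed by every $z_b$. So it vanishes, and $[\delta z_a]=z_a\lambda_a$ with $\lambda_a\in V$. Now \eqref{h3} gives $\lambda_a+\lambda_b\in\langle z_a,z_b\rangle$ for $a\ne b$. Hence $\lambda_a\in\langle z_a,z_b,z_c\rangle$ for all distinct $a,b,c$. Thus $\lambda_a\in\langle z_a\rangle$ and $[\delta z_a]=0$.

By \eqref{h3}, every $[\delta\theta]$ is now killed by all $z_a$, so it is zero. Subtracting a trivial map gives $\delta V=0$.

\emph{Step 2: $\delta W'\subset\Lambda^2V$.} Let $\eta\in W'$ satisfy $d\eta=\omega_0=u\gamma$, where $\gamma=\gamma_j$ and $0\ne u\in U_j$. Then $\delta\eta$ is closed. Let $\sigma$ be its component in $\Sigma$. The forms $u\eta$ and $\gamma\eta$ are closed, so $u\wedge\sigma$ and $\gamma\wedge\sigma$ are skew tensors in $\Lambda^2V\otimes\Lambda^2V$.

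Complete $u,\gamma$ to a basis of $V$ by vectors $\theta_b$, and write
\[
\sigma=u\otimes\omega+\gamma\otimes\omega'+\sum_b\theta_b\otimes\omega_b .
\]
A skew tensor in $uV\otimes\Lambda^2V$ lies in $uV\otimes uV$, so $\omega_b\in uV$. Likewise $\omega_b\in\gamma V$. Thus the last sum equals $\theta\otimes\omega_0$ for some $\theta$ in the span of the $\theta_b$. Skewness of
\[
u\wedge\sigma=\omega_0\otimes\omega'+u\theta\otimes\omega_0,\qquad
\gamma\wedge\sigma=-\omega_0\otimes\omega+\gamma\theta\otimes\omega_0
\]
gives $\omega'=-u\theta$ and $\omega=\gamma\theta$. The condition $\sigma\in\Sigma$ becomes $3u\gamma\theta=0$. Hence $\theta=0$ and $\sigma=0$.

\emph{Step 3: reduction to the configuration.} Now $\delta$ induces a linear map $f$ from $W$ to the degree two part of
\[
E=\Lambda V/(W)=\bigoplus_{J\subset\{1,\dots,m\}}\Lambda\Big(U\Big/\sum_{j\in J}U_j\Big)\otimes\prod_{j\in J}\gamma_j .
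\]
Maps $W'\to W$ are trivial. So it suffices to find $T\in\operatorname{End}(V)$ with $f(\omega)=T\omega$ in $E$ for all $\omega\in W$. Applying the hypothesis to elements of $\Sigma$ gives
\begin{align}
u\,f(u\gamma_j)&=0&&(u\in U_j),\label{r1}\\
\gamma_l f(u\gamma_j)+\gamma_jf(u\gamma_l)&=0&&(u\in U_j\cap U_l).\label{r2}
\end{align}

Fix $j$, and consider the components of $f(u\gamma_j)$ that do not involve $\gamma_j$. Those in $\R\gamma_k\gamma_l$ vanish, since \eqref{r2} with equal indices gives $\gamma_jf(u\gamma_j)=0$.

The component $\psi(u)\in\Lambda^2U$ has the form $u\wedge b$ for a fixed $b\in U$. If $\dim U_j=1$, this is \eqref{r1}. If $u_1,u_2$ is a basis of $U_j$, subtract such a term to make $\psi(u_1)=0$. Then \eqref{r1} and its polarization give $\psi(u_2)\in\R u_2u_1$, which is again of this form.

For $k\ne j$, let $\psi_k(u)\in U/U_k$ be the coefficient of $\gamma_k$. Choose $l\notin\{j,k\}$ with $U_l=U_k$. The $\gamma_k\gamma_l$-component of \eqref{r2} shows that $\psi_k$ vanishes on $U_j\cap U_k$. So $\psi_k$ is defined on the image of $U_j$ in $U/U_k$. By \eqref{r1}, it sends each vector there to a multiple of itself, and is therefore a scalar.

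We have shown that
\[
f(u\gamma_j)=u\,b_j+a_j(u)\gamma_j,\qquad b_j\in V,\quad a_j:U_j\to V/(U_j+\R\gamma_j).
\]
Remove the first term using the map $T$ with $TU=0$ and $T\gamma_j=b_j$. Then \eqref{r2} says that
\[
a_j(u)\equiv a_l(u)\mod U_j+U_l+\langle\gamma_j,\gamma_l\rangle\qquad(u\in U_j\cap U_l).
\]
In particular, the coefficient of $\gamma_k$ in $a_j(u)$ is the same for all $j\ne k$ with $u\in U_j$. The $U$-components of $a_j(u)$ and $a_l(u)$ agree modulo $U_j+U_l$. Each $P\in\PP$ is listed more than once, so the $a_j$ with $U_j=P$ lift to a single map $a_P:P\to V/P$. These maps satisfy the hypothesis of Lemma \ref{config}. Extending the resulting $T$ by $T\gamma_j=0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irrational}]
Let $\fn$ be the central extension of $\fq$ by $\ft=\R^k$ whose $k$ cocycles form a basis of $Z^2$. It has step three. Let $\nn$ be the quotient of its simply connected group by a lattice in $\exp\ft$. By Theorem \ref{main} and the last statement of Section \ref{s22}, it suffices to show that no pair $(\nn,\chi)$ is rationally approximable.

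Suppose brackets $\mu_i$ as in Definition \ref{def} exist. They induce rational brackets on $\fn/\ft$, with differentials $d_i\to d$. The $\ft$-components of $\mu_i$ are $d_i$-closed two-forms that tend to a basis of $Z^2$. So, for large $i$, the space of $d_i$-closed two-forms has dimension at least $k$.

Choose a linear complement $\mathcal S$ to the space of trivial maps. By the implicit function theorem, $d_i$ is isomorphic to $d+c_i$ with $c_i\in\mathcal S$ and $c_i\to0$. By Lemma \ref{noQ}, $c_i\ne0$. A subsequence of $c_i/|c_i|$ tends to some $\delta\in\mathcal S\setminus\{0\}$. From $(d+c_i)^2=0$ we get $d\delta+\delta d=0$.

Let $B$ be a complement to $Z^2$ in $\Lambda^2\fq^*$. For large $i$, the map $d+c_i$ is injective on $B$. By the dimension bound, its kernel on two-forms is a graph over $Z^2$. Given $\alpha\in Z^2$, there are thus $\beta_i\in B$ with $d\beta_i=-c_i(\alpha+\beta_i)$. It follows that $\beta_i=O(|c_i|)$. Dividing by $|c_i|$ and passing to the limit shows that $\delta\alpha$ is exact. By Lemma \ref{infrigid}, $\delta$ is trivial, a contradiction.
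\end{proof}

\section{Topological rigidity and its sharp range}\label{s5}

\subsection{Maximal rank}
The next lemma is classical in the theory of actions on aspherical manifolds, where it goes back to Borel and Conner--Raymond; see \cite[Chapter 3]{LR}.

\begin{lemma}\label{smith}
A virtually torsion free group $G$ acting effectively, properly discontinuously and cocompactly on $\R^N$ has no nontrivial finite normal subgroup.
\end{lemma}

\begin{proof}
Otherwise such a subgroup contains an element $f$ of prime order $p$. The centralizer of $f$ has finite index in $G$. So it contains a torsion free, orientation preserving subgroup $\Gamma$ of finite index in $G$.

By Smith theory \cite[Chapter III]{Br}, the fixed set $F$ of $f$ is nonempty and acyclic for \v Cech cohomology with coefficients in $\mathbb F_p$. It is closed and $\Gamma$-invariant, and $\Gamma$ acts freely. Hence
\[
\check H^N(F/\Gamma;\mathbb F_p)\cong H^N(\Gamma;\mathbb F_p)\cong H^N(\R^N/\Gamma;\mathbb F_p)\ne0 .
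\]
A proper closed subset of a closed connected $N$-manifold has no \v Cech cohomology in degree $N$. Thus $F=\R^N$, which contradicts effectiveness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Conditions (1)--(3) are equivalent by \cite[Theorem 1.8]{Q}. Condition (4) implies (2), because $\rank\Gamma=\dim\nn$.

Assume (1). The group $G$ is finitely generated and virtually nilpotent, hence virtually torsion free. By Lemma \ref{smith}, it has no nontrivial finite normal subgroup. So \cite[Theorem 1.8]{Q} gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbifold}]
Take $v$ from \cite[Theorem 1.9]{Q}. By that theorem and the preceding argument, we only need to show that (3) makes $\tilde\orb$ a manifold when $\eps$ is small.

Suppose not. Then there are almost homogeneous orbifolds $\tilde\orb_i$ satisfying (3), and points $x_i\in\tilde\orb_i$ with nontrivial local groups. These are $\RCD(-(n-1),n)$ spaces with measure $\HH^n$ \cite{GKMS}. The volume density at $x_i$ is at most $\frac12$. By Bishop--Gromov, $\vol B_r(x_i)$ is at most half the volume of a hyperbolic $r$-ball, for every $r$.

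By (3) and almost homogeneity, the sequence $(\tilde\orb_i,x_i)$ does not collapse. By Theorem \ref{qian} and volume convergence \cite{DG}, a subsequence converges to a smooth Riemannian $n$-manifold that satisfies the same volume inequality at its base point. This is impossible for small $r$.
\end{proof}

\subsection{Rank less than $N$}
Fix $n\ge3$ and $q=N-n>0$. We construct a weighted neck that starts with a totally geodesic sphere and is asymptotically Euclidean. As in Hupp--Naber--Wang \cite{HNW}, concavity of a second warping factor, here the weight, allows the cone angle to increase. Related gluing constructions are due to Anderson \cite{An} and Reiser--Tripaldi \cite{RT}. The point here is that $q$ may be arbitrarily small.

For $s,\kappa>0$ and $t>-1$, put $w=(1+t)^{-s}$, and define $h$ and $\phi$ by
\begin{equation}\label{neck}
h(0)=1,\quad h'=1-w,\qquad\phi(0)=0,\quad\phi'=\frac{\kappa w}{1+t}.
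\end{equation}

\begin{lemma}\label{necklemma}
Let $0<\kappa\le\min\{\frac12,\frac q2\}$. For all sufficiently small $s$, the metric $dt^2+h^2g_{S^{n-1}}$ on $[0,\infty)\times S^{n-1}$ has $\Ric_N^\phi\ge0$.
\end{lemma}

\begin{proof}
The radial and spherical eigenvalues of $\Ric_N^\phi$ are
\begin{equation}\label{eigen}
R_1=-(n-1)\frac{h''}h-\phi''-\frac{\phi'^2}q,\qquad
R_2=-\frac{h''}h+(n-2)\frac{1-h'^2}{h^2}-\frac{\phi'h'}h .
\end{equation}
For $t\ge0$ we have $h''=sw/(1+t)$, $0\le h'\le1$, $1\le h\le1+t$ and $1-h'^2\ge w$. Hence $h^2R_2\ge w(n-2-s-\kappa)\ge0$ when $s\le\frac12$. Also
\[
R_1\ge\frac{w}{(1+t)^2}\Big(\frac\kappa2-(n-1)\frac{s(1+t)}{h}\Big).
\]
It remains to show that $\sup_{t\ge0}s(1+t)/h(t)\to0$ as $s\to0$.

Fix $T\ge1$. For $t\le T$ the ratio is at most $s(1+T)$. For $t\ge T$ we have $h(t)\ge\frac t2h'(T/2)$, so the ratio is at most $4s/h'(T/2)$. This tends to $4/\log(1+T/2)$ as $s\to0$. Since $T$ is arbitrary, the lemma follows.
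\end{proof}

\begin{lemma}\label{cap}
If $n=4$, then for suitable $\kappa$ and $s$ the neck extends smoothly, with $\Ric_N^\phi\ge0$, over a copy of $\C P^2$ minus a ball attached along $t=0$.
\end{lemma}

\begin{proof}
We use two results of Perelman \cite{Pe}. First, $\C P^2$ minus a ball has a metric with $\Ric>0$ and round, strictly convex boundary. Second, suppose two metrics with $\Ric>0$ are glued along isometric boundaries whose second fundamental forms have positive definite sum. Then the glued metric can be smoothed near the seam, keeping $\Ric>0$.

Choose a smooth $h_0$ on $[-\frac34,\infty)$ with $h_0=1$ for $t\ge0$, with $h_0''<0$ for $t<0$, and with $h_0'$ very small. By Perelman's results, the metric $dt^2+h_0^2g_{S^3}$ can be capped off by $\C P^2$ minus a ball. The resulting metric is unchanged for $t\ge-\frac12$, and it has $\Ric>0$ outside $\{t\ge0\}$.

Let $\xi$ be a cutoff equal to $0$ for $t\le-\frac12$ and to $1$ for $t\ge-\frac14$. Use the warping function $h_0+\xi(h-1)$ and the weight $\xi\phi$, extended by zero over the cap. For $t\ge0$ this is the neck \eqref{neck}. On the remaining compact part, the perturbation is $O(s+\kappa)$ in $C^2$.

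For small $s$ and $\kappa$, the tensor therefore stays positive on the cap and for $t\le-\frac14$. The eigenvalue $R_2$ also stays positive on $[-\frac14,0]$. On that interval $h_0''\le0$ and $-\phi''\ge\kappa$, so \eqref{eigen} gives
\[
R_1\ge-Cs+\kappa-C\kappa^2/q .
\]
Choose first $\kappa$ small and then $s$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Use the neck of Lemma \ref{necklemma} if $n=3$, and the capped neck of Lemma \ref{cap} if $n=4$. Scale distances by $1/R$ and put $r=t/R$. By \eqref{neck}, as $R\to\infty$,
\[
h(Rr)/R\to r,\qquad\phi(Rr)-\phi(R)\to0\qquad\text{in }C^2([1,2]).
\]
Subtract the constant $\phi(R)$ from the weight. With a fixed cutoff on $[1,2]$, interpolate to the Euclidean metric and the zero weight. Insert the region $r\le2$ in place of a ball of radius $2$ in the flat torus $\R^n/(10\Z)^n$.

The resulting weighted manifold $Y_R$ has uniformly bounded diameter, and its Bakry--\'Emery tensor is at least $-o(1)$ as $R\to\infty$. Shrink it by a fixed factor so that its diameter is at most $\eps$. For large $R$ the tensor is then at least $K$, because $K<0$.

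For $n=3$, the manifold is $T^3$ minus an open ball. Its boundary is totally geodesic, since $h'(0)=0$. For $n=4$, it is $T^4\#\C P^2$. For $n>4$, take the four-dimensional example with the same $q$ and diameter at most $\eps/2$, and multiply it by a small flat $T^{n-4}$.

In each case the space is $\RCD(K,N)$ by Section \ref{s21}, and its fundamental group is $\Z^n$. Its universal cover has nonzero second homology, so it is not aspherical.

(2) For $N=n$, use Theorem \ref{rigid}. For $N\ge n+1$, the product of $\R^n$ with a small circle is a counterexample. For $N>n\ge3$, the universal covers of the spaces in (1) are counterexamples.

Finally, let $n\le2$ and $n<N<n+1$. Let $X$ be $(\eps,G)$-homogeneous with $\rank G=n$. Its universal cover $\tilde X$ is a simply connected $\RCD(K,N)$ space \cite{MW,W0}. It is $(\eps,\tilde G)$-homogeneous, where $\tilde G$ is the group of all lifts of elements of $G$. For small $\eps$, the group $\tilde G$ is finitely generated and virtually nilpotent, with rank at most $n$. Since $\tilde G/\pi_1(X)=G$, its rank is $n$ and $\pi_1(X)$ is finite. As $n\le2$, it contains $\Z^n$ with finite index.

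The essential dimension of $\tilde X$ is at most $n$. An RCD space of essential dimension one or two is a topological manifold of that dimension, possibly with boundary; this is due to Kitabeppu--Lakzian \cite{KL} and Bru\`e--Deng \cite[Theorem 1.3]{BD}, respectively. Thus $\tilde X/\Z^n$ is a compact manifold of dimension at most $n\le2$, possibly with boundary, with fundamental group $\Z^n$. It must be $T^n$, so $\tilde X$ is homeomorphic to $\R^n$. A finite group acting freely on $\R^n$ is trivial. Hence $X=\tilde X$.
\end{proof}

\end{document}
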